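\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exponents of Differential Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, two questions of Ritt on the exponents of differential ideals are studied. Precisely, for an ordinary differential polynomial $A$ of order $h$ in one unknown, the least $e$ with $\{A\}^e\subset[A]$ is shown to be infinite if $A$ has a multiple zero and at most $h+1$ otherwise, and each of the values $1,\ldots,h+1$ is attained. The finiteness criterion is extended to all finitely generated ordinary differential ideals of dimension zero, and a partial differential polynomial without multiple zeros is shown to have finite exponent. Furthermore, for $q>p$, the least $r$ such that $y^rG\in[y^p+(y')^q]$ for some $G$ with $G(0)\neq0$ is proved to be $\max\{p,\,2p-\lceil q/2\rceil\}$.
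\end{abstract}

\section{Introduction}

Every ideal of a Noetherian ring contains a power of its radical. This fails for ideals of differential polynomials, and Kolchin \cite{kolchin41} introduced exponents to measure the failure. The exponent of a differential ideal $\Sigma$ is the least $e$ such that $\{\Sigma\}^e\subset\Sigma$, where $\{\Sigma\}$ is the radical of $\Sigma$. It is $\infty$ if there is no such $e$. Kolchin's main object was the ideal $[A]$ generated by a first order differential polynomial in one unknown. The exponents he found are $1$, $2$ and $\infty$, according to the nature and multiplicity of the singular solutions.

Ritt's book of 1950 ends with a list of questions, two of which concern exponents \cite[Appendix]{ritt}. We write $y_j$ for the $j$-th derivative of $y$. Question 3 asks for an extension of Kolchin's theory to higher order and to partial differential polynomials. It also asks whether the factor of $[A]$ belonging to the general solution has finite exponent, for $A=y^2+y_1^3$ and for similar polynomials with many singular zeros. Question 4 asks, for $F=y^p+y_1^q$ with $q>p$, for the least $r$ such that $y^rG\in[F]$ for some $G$ which does not vanish at $y=0$.

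The neighbouring question on the ideals $[y^p]$ and $[uv]$ has been answered through the work of Levi \cite{levi}, O'Keefe \cite{okeefe}, Pogudin \cite{pogudin}, and Arakawa, Kawasetsu and Sebag \cite{aks}. Ideals generated by separants, which enter Kolchin's first order theory, were studied further by Trushin \cite{trushin} and by Zobnin and Limonov \cite{zl}. But to our knowledge, neither a finiteness criterion nor a sharp bound has been available in arbitrary order, and Question 4 has remained open.

In this paper, we will settle Question 3 for ordinary differential polynomials, and Question 4 for all $p$ and $q$. Precisely, a finitely generated ordinary differential ideal of dimension zero is shown to have finite exponent if and only if its linearization at every zero has finite order (Theorem~\ref{th-criterion}). For one polynomial of order $h\geq1$, the possible exponents are exactly $1,\ldots,h+1$ and $\infty$, and $\infty$ occurs if and only if there is a multiple zero (Corollary~\ref{cor-one} and Theorem~\ref{th-sharp}). The factor in Ritt's example has exponent $2$. For partial differential polynomials, we prove one direction: the absence of multiple zeros implies that the exponent is finite (Theorem~\ref{th-partial}). Furthermore, the answer to Question 4 is $r=\max\{p,2p-\lceil q/2\rceil\}$ (Theorem~\ref{th-ritt4}).

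The proofs draw on earlier ideas in three places. Firstly, we use Hurwitz's lemma on high derivatives of a differential polynomial \cite{hurwitz,dl} to obtain Noetherian completions, and we show that nilpotent elements which vanish in these completions annihilate each other. For arc schemes, the vanishing of nilpotent functions in the completion at a non-degenerate arc was studied by Bourqui and Haiech \cite{bh}. Secondly, infinite exponents are detected in an exterior algebra with a derivation, a device which Pogudin used for $[y^p]$ \cite{pogudin}. Finally, the answer to Question 4 combines a computation with two syzygies of $F$ and the weight argument of Levi \cite{levi}.

The sections are arranged in the following way. Section 2 collects notation and known facts. Partial differential polynomials are treated in section 3. The finiteness criterion is proved in section 4, and the bound by the order, together with its sharpness, in section 5. We answer Question 4 in section 6. Section 7 contains a summary and some remaining problems.

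\section{Preliminaries}

In this section, we fix the notation and list the results to be quoted. General references are \cite{ritt,kolchin73}.

\subsection{Differential ideals and their exponents}

Let $K$ be a differential field of characteristic zero with commuting derivations $\partial_1,\ldots,\partial_m$, and let $R=K\{x_1,\ldots,x_n\}$ be the ring of differential polynomials. From section 4 on, $m=1$ and the derivation is denoted by $\partial$ or by a prime. A single unknown is called $y$, and then $y_j=y^{(j)}$.

The ideal, the differential ideal and the radical differential ideal generated by a set $S$ are denoted by $(S)$, $[S]$ and $\{S\}$. A differential ideal is \emph{finitely generated} if it is $[S]$ for a finite set $S$. We have $\{S\}=\sqrt{[S]}$. By the Ritt--Raudenbush theorem, radical differential ideals satisfy the ascending chain condition. A differential ideal $\Sigma$ has finitely many minimal primes. They are differential and are called its \emph{components}. A \emph{zero} of $\Sigma$ is a solution with coordinates in a differential extension field of $K$.

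\begin{definition}
The \emph{exponent} $e(\Sigma)$ is the least integer $e\geq1$ with $\{\Sigma\}^e\subset\Sigma$, or $\infty$ if there is none. For $A\in R$, we set $e(A)=e([A])$.
\end{definition}

We always write $B=R/\Sigma$ and $N=\{\Sigma\}/\Sigma$. So $N$ is the nilradical of $B$, it is a differential ideal, and $e(\Sigma)$ is its index of nilpotency. The \emph{Taylor map} $b\mapsto b(t)=\sum_{\kappa\in\N^m}(\partial^\kappa b)t^\kappa/\kappa!$ is a ring homomorphism from $B$ to $B[[t_1,\ldots,t_m]]$.

The following facts from commutative algebra will be used.

\begin{lemma}\label{lm-facts}
\begin{itemize}
\item[$1)$] (Jacobian criterion) Let $f_1,\ldots,f_s$ lie in a polynomial ring $C$ over a field, and let $\Delta$ be an $s\times s$ minor of their Jacobian matrix. Then $(C/(f_1,\ldots,f_s))[1/\Delta]$ is reduced.
\item[$2)$] \cite[Tag 05GH]{stacks} If $I$ is a finitely generated ideal of a ring $C$ and $C/I$ is Noetherian, then the $I$-adic completion of $C$ is Noetherian.
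\item[$3)$] \cite{seidenberg} The associated primes of a Noetherian $\Q$-algebra are stable under every derivation.
\end{itemize}
\end{lemma}

In 1), the number of variables may be infinite, since the ring in question is a polynomial ring over a smooth algebra.

\subsection{Linearization at a zero}

For $F\in R$, put $a_{i,\beta}=\partial F/\partial(\partial^\beta x_i)$, with $a_{i,\beta}=0$ for $\beta\in\Z^m\setminus\N^m$. Applying $\partial^\gamma$ to $dF=\sum a_{i,\beta}\,d(\partial^\beta x_i)$, we get
\begin{equation}\label{eq-jac}
\frac{\partial(\partial^\gamma F)}{\partial(\partial^\lambda x_i)}=\sum_{\mu\leq\gamma}\binom{\gamma}{\mu}\partial^\mu a_{i,\lambda-\gamma+\mu}.
\end{equation}
A zero of $F$ is called \emph{multiple} if it annuls all the $a_{i,\beta}$.

Now let $m=1$. A proper differential ideal $\Sigma$ has \emph{dimension zero} if $R/P$ has finite transcendence degree over $K$ for each component $P$. The largest of these degrees is the \emph{order} of $\Sigma$, and it bounds the Krull dimension of $B$. If $A\in K\{y\}\setminus K$ has order $h$, then $[A]$ has dimension zero and order at most $h$.

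Let $\eta\in L^n$ be a zero of $\Sigma$. The $L$-vector space with basis $dx_i^{(j)}$ is a free left module over the ring of operators $L[\partial]$, with basis $dx_1,\ldots,dx_n$. Set
\[
d_\eta F=\sum_{i,j}\frac{\partial F}{\partial x_i^{(j)}}(\eta)\,dx_i^{(j)}.
\]
For $F\in\Sigma$ and $G\in R$, we have $d_\eta(F')=\partial\, d_\eta F$ and $d_\eta(GF)=G(\eta)d_\eta F$. So the $L$-span of the $d_\eta F$ $(F\in\Sigma)$ is a submodule. We denote the quotient by $\Omega_\eta$.

\begin{definition}
The zero $\eta$ is \emph{degenerate} if $\dim_L\Omega_\eta=\infty$.
\end{definition}

Since $L[\partial]$ is left and right Euclidean, $\Omega_\eta$ is the direct sum of a free module and a module of finite dimension over $L$. Thus $\eta$ is degenerate if and only if $\Omega_\eta$ has positive rank. For $\Sigma=[A]\subset K\{y\}$, the degenerate zeros are exactly the multiple zeros of $A$.

\section{Differential polynomials without multiple zeros}

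In this section, we will prove a finiteness theorem for arbitrary $m$ and $n$. Let $A\in R\setminus K$ have order $\rho$, let $\Sigma=[A]$, and let $a_{i,\beta}=\partial A/\partial(\partial^\beta x_i)$.

Order $\Z^m$ first by the sum of the coordinates and then lexicographically. This order $\prec$ is compatible with addition and well-orders $\N^m$. Arrange the triples $(\alpha,i,\beta)$ with $\alpha,\beta\in\N^m$ and $|\beta|\leq\rho$ by increasing $\alpha-\beta$. Break ties by putting the larger $\beta$ first, and then by $i$. Each triple has finitely many predecessors. So the images in $B$ of the $\partial^\alpha a_{i,\beta}$ form a sequence $s_1,s_2,\ldots$.

\begin{lemma}\label{lm-div}
Let $k\geq1$ and $I=(s_1,\ldots,s_{k-1})$. Then $N[1/s_k]=I\cdot N[1/s_k]$.
\end{lemma}

\begin{proof}
Let $s_k$ correspond to $(\alpha,i,\beta)$, and let $b\in N$. For some $\nu$, a representative of $b$ is nilpotent modulo the $\partial^\gamma A$ with $|\gamma|\leq\nu$. Let $\Delta$ be the Jacobian determinant of these polynomials with respect to the variables $\partial^{\beta+\gamma'}x_i$ with $|\gamma'|\leq\nu$. By Lemma~\ref{lm-facts}, $\Delta^lb=0$ in $B$ for some $l$. Hence $\Delta(t)^lb(t)=0$.

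We compute the least term of $\Delta(t)$ modulo $I$. By (\ref{eq-jac}), the coefficient of $t^\kappa$ in the Taylor series of the $(\gamma,\gamma')$ entry is
\[
\frac1{\kappa!}\sum_{\mu\leq\gamma}\binom\gamma\mu\,\partial^{\kappa+\mu}a_{i,\beta+\gamma'-\gamma+\mu}.
\]
For each triple occurring here, the difference of the two multi-indices is $\kappa+\gamma-\gamma'-\beta$. So the coefficient lies in $I$ when $\kappa\prec\alpha+\gamma'-\gamma$. When $\kappa=\alpha+\gamma'-\gamma$, the terms with $\gamma'+\mu\succ\gamma$ lie in $I$. Thus, modulo $I$, the coefficients of $t^{\alpha+\gamma'-\gamma}$ form a triangular matrix with diagonal entries $s_k/\alpha!$. Here a coefficient is read as zero if its exponent is not in $\N^m$. If $D$ is the size of the matrix, it follows that
\[
\Delta(t)\equiv(s_k/\alpha!)^D\,t^{D\alpha}+(\text{terms with exponents}\succ D\alpha)\pmod I.
\]
Put $\overline N=N[1/s_k]/I\cdot N[1/s_k]$. Comparison of least terms shows that multiplication by $\Delta(t)$ is injective on $\overline N[[t_1,\ldots,t_m]]$. So $b(t)$, and in particular $b$, has zero image there.
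\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{th-partial}
Let $A$ be an ordinary or partial differential polynomial in any number of unknowns, with no multiple zero. Then $(s_1,\ldots,s_l)=B$ for some $l\geq 1$, and $e(A)\leq l$ for every such $l$.
\end{theorem}

\begin{proof}
The differential ideal generated by $A$ and the $a_{i,\beta}$ has no zero, so it contains $1$. This gives $l$.

We show by induction that each element of $N^k$ is killed by a power of $(s_1,\ldots,s_k)$. For $k=0$ this is trivial. Let $b\in N^{k-1}$ be killed by $I^j$, where $I=(s_1,\ldots,s_{k-1})$, and let $c\in N$. By Lemma~\ref{lm-div}, $s_k^ic\in I^jN$ for some $i$. So $bc$ is killed by $s_k^i$ as well as by $I^j$, which completes the induction. Taking $k=l$, we obtain $N^l=0$.
\end{proof}

\begin{remark}\label{rm-converse}
The converse fails for several unknowns. Take $m=1$, $K=\mathbb C$ and $A=x_1x_2-x_3^2$. The origin is a multiple zero. But this hypersurface has rational singularities, so its jet schemes are reduced \cite{mustata} and $e(A)=1$.
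\end{remark}

\section{A finiteness criterion for ideals of dimension zero}

In this section, we will characterize the finitely generated ideals of dimension zero which have finite exponent. Throughout, $m=1$ and $\Sigma$ is a differential ideal of dimension zero and order $h$.

\subsection{Ideals without degenerate zeros}

Two lemmas are needed. The first is a form of Hurwitz's lemma \cite{hurwitz,dl}.

\begin{lemma}\label{lm-hurwitz}
Suppose $\Sigma$ has no degenerate zero, and let $\fp$ be any prime ideal of $B$. Then there is an ideal $I\subset\fp$, finitely generated in the algebraic sense, such that $B_\fp/IB_\fp$ is Noetherian. If $\fp$ is differential, then moreover $(B/I)[1/s]$ is Noetherian for some $s\notin\fp$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the Taylor map $B\to(B/\fp)[[t]]$. It is prime, and it is the largest differential ideal in $\fp$. Let $\eta$ be the image of $(x_1,\ldots,x_n)$ in the fraction field of $B/P$. For each $i$, the $dx_i^{(j)}$ $(j\geq0)$ are linearly dependent in $\Omega_\eta$. Clearing denominators, we find $F_i\in\Sigma$ such that $d_\eta F_i$ is a nonzero form in the $dx_i^{(j)}$ alone. Put $a_{ilj}=\partial F_i/\partial x_l^{(j)}$. In $B$, we have $a_{ilj}\in P$ for $l\neq i$, while $a_{iij}\notin P$ for some $j$.

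Let $u_i\in\Z$ be the largest value of $j-k$ for which $a_{iij}^{(k)}\notin\fp$. Let $I$ be generated by those $a_{ilj}^{(k)}$ with $j-k\geq u_i$ which lie in $\fp$. Only finitely many of them are nonzero. By (\ref{eq-jac}),
\[
c_{ilu}(\nu):=\frac{\partial F_i^{(\nu)}}{\partial x_l^{(\nu+u)}}=\sum_{j-k=u}\binom\nu k a_{ilj}^{(k)}.
\]
For $u\geq u_i$, the order of $c_{ilu}(\nu)$ is bounded independently of $\nu$, and $c_{ilu}(\nu)\in I$ unless $(l,u)=(i,u_i)$. So for large $\nu$, the polynomial $F_i^{(\nu)}$ has degree one in the derivatives of order at least $\nu+u_i$, and in $B$ we have
\[
c_{iiu_i}(\nu)\,x_i^{(\nu+u_i)}\equiv(\text{a polynomial of order}<\nu+u_i)\pmod I.
\]
Modulo $\fp$, the coefficient $c_{iiu_i}(\nu)$ is a nonzero polynomial in $\nu$, because the $\binom\nu k$ are linearly independent. Hence it is a unit of $B_\fp$ for large $\nu$. By induction on the order, $B_\fp/IB_\fp$ is a localization of a quotient of $K[x_i^{(j)}:1\leq i\leq n,\ j\leq w]$ for some $w$. So it is Noetherian.

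If $\fp$ is differential, then $u_i$ is the largest $j$ with $a_{iij}\notin\fp$, and $c_{iiu_i}(\nu)\equiv a_{iiu_i}\pmod I$ for all $\nu$. So it is enough to invert $s=\prod_ia_{iiu_i}$.
\end{proof}

Let $\fa$ be the ideal of all $b\in B$ whose image lies in $P^kB_P$ for every prime differential ideal $P$ of $B$ and every $k$.

\begin{lemma}\label{lm-krull}
If $\Sigma$ has no degenerate zero, then $\fa^{h+1}=0$.
\end{lemma}

\begin{proof}
Let $\fp$ be any prime of $B$. By Lemma~\ref{lm-hurwitz}, the maximal ideal of $B_\fp$ is finitely generated. So the completion $C$ of $B_\fp$ is Noetherian by Lemma~\ref{lm-facts}. The derivation maps $\fp^{k+1}B_\fp$ into $\fp^kB_\fp$, and therefore extends to $C$.

We claim that $\fa$ maps to zero in $C$. Suppose $b\in\fa$ does not. Then $b\neq0$ in $C_Q$ for some associated prime $Q$ of $C$. By Krull's intersection theorem, $b\notin Q^kC_Q$ for some $k$. By Lemma~\ref{lm-facts}, $Q$ is differential, and so is its inverse image $P$ in $B$. But $P^kB_P$ maps into $Q^kC_Q$, a contradiction. Thus
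\begin{equation}\label{eq-flat}
\fa B_\fp\subset\bigcap_k\fp^kB_\fp\quad\text{for every prime }\fp.
\end{equation}

Now we show by induction on $j$ that $\fa^jB_\fp=0$ whenever $\fp$ has height less than $j$. For $j=0$ there is nothing to prove. Let $\fp$ have height at most $j$, and let $b\in\fa^j$. By the induction hypothesis, the annihilator of $b$ in $B_\fp$ lies in no prime other than the maximal ideal. Since that ideal is finitely generated, some power of it kills $b$. By (\ref{eq-flat}), $b\,\fa B_\fp=0$, which completes the induction. Every prime of $B$ has height at most $h$, so $\fa^{h+1}=0$.
\end{proof}

\begin{theorem}\label{th-finite}
If $\Sigma$ has no degenerate zero, then $e(\Sigma)<\infty$.
\end{theorem}

\begin{proof}
Call a radical differential ideal $J$ of $B$ \emph{good} if there is an $e$ such that $N^eB_Q\subset\bigcap_kQ^kB_Q$ for all prime differential ideals $Q\supset J$. The unit ideal is good, and so is a finite intersection of good ideals.

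Suppose some radical differential ideal is not good, and take a maximal such ideal $P$. Then $P$ is prime. Choose $I\subset P$ and $s\notin P$ by Lemma~\ref{lm-hurwitz}. The $I$-adic completion $C$ of $B[1/s]$ is Noetherian, so $N^e$ maps to zero in $C$ for some $e$. If $Q\supset P$ and $s\notin Q$, then every map $B\to B_Q/Q^kB_Q$ factors through $C$. So this $e$ works for all such $Q$. The remaining $Q\supset P$ contain $\{P,s\}$, which is good by maximality. Hence $P$ is good, a contradiction.

In particular $N$ is good, that is, $N^e\subset\fa$ for some $e$. By Lemma~\ref{lm-krull}, $N^{e(h+1)}=0$.
\end{proof}

\subsection{Ideals with a degenerate zero}

The next lemma produces elements of $\{\Sigma\}$ which involve only prescribed derivatives.

\begin{lemma}\label{lm-count}
Fix $c>0$. For all sufficiently large $W$ and every set $J$ of $W$ integers in $[0,cW]$, the ideal $\{\Sigma\}$ contains a nontrivial $K$-linear combination of the squarefree monomials of degree $h+1$ in the $x_1^{(j)}$ $(j\in J)$.
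\end{lemma}

\begin{proof}
Let $P$ be a component of $\Sigma$. Since the $x_i$ are differentially algebraic modulo $P$, the fraction field of $R/P$ is a finitely generated field extension of $K$. Choose generators $w_1=x_1,w_2,\ldots,w_l$ and a common denominator $b\in K[w_1,\ldots,w_l]$ of the $w_i'$. The algebra $K[w_1,\ldots,w_l,1/b]$ is closed under $\partial$ and has dimension at most $h$. Filter it by the degree in these $l+1$ generators. The derivation raises the degree by at most a constant, so the monomials in question have degree $O(W)$. Hence, modulo $P$, they span a space of dimension $O(W^h)$.

There are finitely many components, so the same estimate holds modulo $\{\Sigma\}$. But the number of monomials is $\binom W{h+1}$.
\end{proof}

We are now ready for the main theorem of this section.

\begin{theorem}\label{th-criterion}
Let $\Sigma$ be a finitely generated ordinary differential ideal of dimension zero. Then $e(\Sigma)<\infty$ if and only if $\Sigma$ has no degenerate zero.
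\end{theorem}

\begin{proof}
One direction is Theorem~\ref{th-finite}. For the other, let $\Sigma=[F_1,\ldots,F_r]$ and let $\eta\in L^n$ be a degenerate zero. There is a nonzero module homomorphism $\Omega_\eta\to L[\partial]$. Let $\Lambda_i$ be the image of $dx_i$. We may assume $\Lambda_1\neq0$, and we denote its order by $o$. For a new differential indeterminate $Z$, the polynomials
\[
F_k(\eta_1+\Lambda_1Z,\ldots,\eta_n+\Lambda_nZ)\in L\{Z\}\qquad(k=1,\ldots,r)
\]
have neither constant nor linear terms. Let $\rho\geq0$ bound their orders, and set $g=2\rho+2$.

Let $\Gamma$ be the exterior algebra over $L$ on generators $\xi_a^{(j)}$ $(1\leq a\leq g,\ j\geq0)$. Extend $\partial$ to $\Gamma$ by $\partial\xi_a^{(j)}=\xi_a^{(j+1)}$ and the Leibniz rule without signs. The even part of $\Gamma$ is a commutative differential $L$-algebra, and it contains $z=\xi_1\cdots\xi_g$. If $i+j<g$, then each term of $z^{(i)}z^{(j)}$ contains some undifferentiated $\xi_a$ twice, so $z^{(i)}z^{(j)}=0$. Therefore the differential homomorphism
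\[
\phi:R\longrightarrow\Gamma,\qquad x_i\longmapsto\eta_i+\Lambda_iz,
\]
kills $\Sigma$. It suffices to show that $\phi$ kills no power of $\{\Sigma\}$.

Grade $\Gamma$ by $\Z^2$, giving $\xi_a^{(j)}$ the degree $(j,-j^2)$ and $L$ the degree $(0,0)$. Order $\Z^2$ lexicographically, and call the highest nonzero component of an element its \emph{initial form}. Among the $g$-tuples of integers with sum $gi$, only $(i,\ldots,i)$ has the least sum of squares. So for large $i$, the initial form of $\phi(x_1^{(gi-o)})$ is a nonzero scalar multiple of $\zeta_i=\xi_1^{(i)}\cdots\xi_g^{(i)}$. The $\zeta_i$ commute, and the squarefree monomials in them are linearly independent over $L$.

For large $W$, apply Lemma~\ref{lm-count} with $J=\{gi-o:W\leq i<2W\}$. We obtain $G_W\in\{\Sigma\}$ such that the initial form of $\phi(G_W)$ is a nonzero combination of squarefree monomials in $\zeta_W,\ldots,\zeta_{2W-1}$. The initial forms belonging to $W,2W,4W,\ldots$ involve disjoint sets of the $\zeta_i$, so their products are nonzero. Thus $\phi(G_WG_{2W}\cdots G_{2^{e-1}W})\neq0$ for every $e$.
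\end{proof}

\section{The exponent and the order}

In this section, we will bound a finite exponent by the order when there are as many equations as unknowns. We then show that the bound is sharp, and return to Ritt's question on the general solution.

\subsection{The upper bound}

A proper differential ideal $\Sigma$ is called a \emph{direct factor} of $[F_1,\ldots,F_n]$ if
\[
[F_1,\ldots,F_n]=\Sigma\cap\Sigma_0,\qquad\Sigma+\Sigma_0=R
\]
for some differential ideal $\Sigma_0$. The case $\Sigma_0=R$ is allowed. Choose $G\in\Sigma$ with $1-G\in\Sigma_0$. Then $(1-G)\Sigma\subset[F_1,\ldots,F_n]$. Hence $\Sigma=[F_1,\ldots,F_n,G]$, and at a zero $\eta$ of $\Sigma$, the ideals $\Sigma$ and $[F_1,\ldots,F_n]$ have the same module $\Omega_\eta$.

\begin{theorem}\label{th-bound}
Let $\Sigma$ be a direct factor of $[F_1,\ldots,F_n]\subset K\{x_1,\ldots,x_n\}$, of dimension zero and order $h$. If $\Sigma$ has a degenerate zero, then $e(\Sigma)=\infty$. Otherwise, $e(\Sigma)\leq h+1$.
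\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{th-criterion}. Suppose there is no degenerate zero. Let $P\supset\Sigma$ be a prime differential ideal with generic zero $\eta\in L^n$. Since $\Omega_\eta$ has rank zero, the $n$ forms $d_\eta F_i$ are linearly independent over $L[\partial]$. That is, all the $d_\eta F_i^{(j)}$ are linearly independent over $L$.

Let $H\in\{\Sigma\}$. For some $\nu$, the product $(1-G)H$ is nilpotent modulo the $F_i^{(j)}$ with $j\leq\nu$. The Jacobian matrix of these polynomials has a minor $\Delta\notin P$ of size $n(\nu+1)$. By Lemma~\ref{lm-facts}, $\Delta^l(1-G)H\in\Sigma$ for some $l$. Thus $N$ vanishes in the localization of $B$ at every prime differential ideal. So $N\subset\fa$, and Lemma~\ref{lm-krull} gives $N^{h+1}=0$.
\end{proof}

The use of the Jacobian criterion at a prime differential ideal is familiar from Johnson's work on regularity \cite{johnson}. It does not make $\Sigma$ radical, since $N$ may be supported at primes which are not differential. Lemma~\ref{lm-krull} controls this part.

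\begin{cor}\label{cor-one}
Let $A\in K\{y\}\setminus K$ have order $h$. Then $e(A)=\infty$ if $A$ has a multiple zero, and $e(A)\leq h+1$ otherwise.
\end{cor}

\subsection{Sharpness of the bound}

We first construct, for each $d\geq1$, a polynomial of order $d$ whose derivative factors in a convenient way. Put $\tau=y_d$ and
\[
c_i=\sum_{j=0}^{d-i}\frac{(-\tau)^j}{j!}\,y_{i+j}+\frac{(-\tau)^{d+1-i}}{(d+1-i)!}\quad(0\leq i\leq d),\qquad
A_d=c_0+\frac12\sum_{i=2}^{d-1}c_i^2.
\]
Note that $c_d=0$ and $A_d-y\in\Q[y_1,\ldots,y_d]$. Let $\delta$ be the derivation of $\Q[y,y_1,\ldots,y_d]$ with $\delta y_j=y_{j+1}$ for $j<d$ and $\delta y_d=1$. Set $S=\partial A_d/\partial y_d$, $S_j=\delta^jS$ and $u=y_{d+1}-1$.

\begin{lemma}\label{lm-example}
We have $A_d'=Su$, $S_d=(-1)^d$, and $K[S_0,\ldots,S_{d-1}]=K[y_1,\ldots,y_d]$.
\end{lemma}

\begin{proof}
A telescoping sum gives $\delta c_i=0$. So $A_d'=\delta A_d+u\,\partial A_d/\partial y_d=Su$. For $i<d$, we have $\partial c_i/\partial y_d=(-\tau)^{d-i}/(d-i)!-c_{i+1}$. Hence
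\[
S=\frac{(-\tau)^d}{d!}+\sum_{i=2}^{d-1}c_i\frac{(-\tau)^{d-i}}{(d-i)!}-c_1-\sum_{i=2}^{d-1}c_ic_{i+1}.
\]
Since $c_i-y_i\in\Q[y_{i+1},\ldots,y_d]$ for $i<d$, the elements $c_1,\ldots,c_{d-1},\tau$ are coordinates on $\Q[y_1,\ldots,y_d]$. In these coordinates $\delta=\partial/\partial\tau$. Thus $S_d=(-1)^d$, and from $S_{d-1},S_{d-2},\ldots,S_0$ we recover $\tau,c_2,\ldots,c_{d-1},c_1$ in turn.
\end{proof}

\begin{theorem}\label{th-sharp}
Let $h\geq1$. Each of the values $1,\ldots,h+1,\infty$ is the exponent of an absolutely irreducible differential polynomial of order $h$ with rational coefficients.
\end{theorem}

\begin{proof}
The values $1$ and $\infty$ are given by $y_h$ and $y_h^2-y^3$. We will show that $e(A_d)=d+1$. This suffices. Indeed, replacing $y$ by $y_{h-d}$ in $A_d$ gives a polynomial of order $h$ which is monic and linear in $y_{h-d}$. This replacement only adjoins algebraic indeterminates to $B$, so the exponent is unchanged.

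Since $\partial A_d/\partial y=1$, Corollary~\ref{cor-one} gives $e(A_d)\leq d+1$. For the lower bound, put $O=K[y_1,\ldots,y_d]$ and $u_j=u^{(j)}$. Eliminating $y$, we have
\[
K\{y\}/[A_d]=O[u_0,u_1,\ldots]/(f_0,f_1,\ldots),\qquad f_\nu=(Su)^{(\nu)}.
\]
Grade $O[u_0,u_1,\ldots]=\bigoplus_kU_k$ by the degree in the $u_j$. The lowest form of $f_\nu$ is
\[
\ell_\nu=\sum_{j=0}^\nu\binom\nu jS_j\,u_{\nu-j}\in U_1.
\]

We claim that the Koszul complex of the $\ell_\nu$ is acyclic. By Lemma~\ref{lm-example}, $\operatorname{Spec}O$ is the union of the strata $S_0=\cdots=S_{i-1}=0\neq S_i$ for $0\leq i\leq d$, and the $i$-th stratum has codimension $i$. At each of its points, the linear forms $\ell_i,\ell_{i+1},\ldots$ are independent. So $(\ell_0,\ldots,\ell_\nu)$ has height $\nu+1$ in the polynomial ring $O[u_0,\ldots,u_\nu]$, and its Koszul complex is acyclic. The claim follows by taking the direct limit.

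Consequently, the lowest form of any nonzero $f=\sum g_\nu f_\nu$ lies in $(\ell_0,\ell_1,\ldots)$. To see this, let $k$ be the least degree occurring in the $g_\nu$, and let $\bar g_\nu$ be their components of degree $k$. If $\sum\bar g_\nu\ell_\nu\neq0$, this is the lowest form of $f$. Otherwise, by acyclicity, $\bar g_\nu=\sum_\mu b_{\nu\mu}\ell_\mu$ for a finite skew-symmetric matrix with entries in $U_{k-1}$. Replacing $g_\nu$ by $g_\nu-\sum_\mu b_{\nu\mu}f_\mu$ preserves $f$ and increases $k$. This can happen only finitely often.

Now suppose $e(A_d)\leq d$. A prime differential ideal containing $Su$ contains $[S]$ or $[u]$, so each $S^{(d)}u_j$ lies in $\{A_d\}$. Hence $(S^{(d)})^dM\in(f_0,f_1,\ldots)$ for every monomial $M$ of degree $d$ in the $u_j$. The lowest form of this element is $\pm M$, so $U_d\subset(\ell_0,\ell_1,\ldots)$. Let $V$ be the free $O$-module with basis $v_0,v_1,\ldots$, where $v_\nu$ corresponds to $\ell_\nu$. Then the degree $d$ part of the Koszul complex,
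\[
0\longrightarrow{\textstyle\bigwedge^dV}\longrightarrow{\textstyle\bigwedge^{d-1}V}\otimes U_1\longrightarrow\cdots\longrightarrow V\otimes U_{d-1}\longrightarrow U_d\longrightarrow0,
\]
is exact. A bounded exact complex of free modules splits, so it remains exact modulo the maximal ideal $(S_0,\ldots,S_{d-1})$ of $O$. But $\ell_0,\ldots,\ell_{d-1}$ vanish modulo this ideal, so $v_0\wedge\cdots\wedge v_{d-1}$ maps to zero. This is a contradiction.
\end{proof}

\begin{example}
The polynomial $A_1=y-\frac12y_1^2$ has exponent $2$. The polynomial $A_2=y-y_1y_2+\frac13y_2^3$, for which $A_2'=(y_2^2-y_1)(y_3-1)$, has exponent $3$.
\end{example}

\subsection{The factor belonging to the general solution}

Let $A\in K\{y\}$ be irreducible of order $h$. Its \emph{singular zeros} are those which annul $\partial A/\partial y_h$. Exactly one component $P$ of $[A]$ does not contain $\partial A/\partial y_h$. It has order $h$, and its zeros form the \emph{general solution} of $A$.

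Suppose the general solution has no zero in common with any other component. Then $P$ and the intersection of the other components are comaximal. Idempotents lift uniquely modulo a nil ideal, and their derivatives are zero. So $[A]$ has a unique direct factor $\Sigma$ with $\{\Sigma\}=P$. This is the ideal in Ritt's Question 3, and Theorem~\ref{th-bound} applies to it.

\begin{cor}\label{cor-general}
In this situation, $e(\Sigma)=\infty$ if the general solution contains a multiple zero of $A$, and $e(\Sigma)\leq h+1$ otherwise. In particular, if the general solution contains no singular zero, then $\Sigma$ exists and $e(\Sigma)\leq h+1$, however many singular zeros $A$ has.
\end{cor}

\begin{example}
Let $A=y^2+y_1^3$. Its only singular zero is $y=0$, which is multiple, so $e(A)=\infty$. From $A'=y_1(2y+3y_1y_2)$ one finds
\[
P=\big(y-\tfrac{27}8y_2^3,\ \ y_1+\tfrac94y_2^2,\ \ y_3+\tfrac29,\ \ y_4,\ y_5,\ldots\big).
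\]
So $y=0$ is not in the general solution, and $e(\Sigma)\leq2$. We show that $e(\Sigma)=2$.

Suppose $\Sigma=P$. Then $P=P(P+\Sigma_0)\subset P^2+[A]$, so the $A^{(\nu)}$ generate the $K[y_2]$-module $P/P^2$. They are linearly independent in it, because the last term of $dA^{(\nu)}$ is $3y_1^2\,dy_{\nu+1}$ and $y_1\notin P$. Hence they form a basis. On the other hand, the displayed generators of $P$ also form a basis, in which $A$ has the coordinates $(2y,3y_1^2,0,\ldots)$ modulo $P$. These are all divisible by $y_2$, which is impossible for a member of a basis.
\end{example}

\section{The least power of $y$ for $y^p+y_1^q$}

In this section, we will answer Ritt's Question 4. Let $q>p\geq1$ be integers, and put $F=y^p+y_1^q$, $B=K\{y\}/[F]$ and $\fm=[y]$. Let $r(p,q)$ be the least $r$ such that $y^rG\in[F]$ for some $G$ with $G(0)\neq0$. Equivalently, it is the least $r$ with $y^r=0$ in $B_\fm$. The \emph{weight} of a monomial $y_{j_1}\cdots y_{j_d}$ is $j_1+\cdots+j_d$.

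\subsection{The lower bound}

We use the known fact that $y_1^{2p-2}\notin[y^p]$; see \cite{okeefe}, \cite[Theorem 3]{pogudin} and \cite{aks}.

\begin{lemma}\label{lm-lower}
If $y^rG\in[F]$ and $G(0)\neq0$, then $r\geq p$ and $r\geq2p-\lceil q/2\rceil$.
\end{lemma}

\begin{proof}
We may assume $G(0)=1$. Write $y^rG=\sum_jC_jF^{(j)}$. Every term of $(y_1^q)^{(j)}$ has weight $q+j$. Comparing the terms of degree $r$ and weight $0$, we see that $a=r-p\geq0$ and that $y^a$ has coefficient $1$ in $C_0$. Comparing the terms of degree $a+q$ and weight $q$, and noting that $y^rG\in[y^p]$, we then get $y^ay_1^q\in[y^p]$.

For $M=y^iy_1^j$, we have $y_1M'-jy_2M=i\,y^{i-1}y_1^{j+2}$. Applying this $a$ times gives $y_1^{2a+q}\in[y^p]$. So $2a+q\geq2p-1$, which is the second inequality.
\end{proof}

\subsection{A module defined by two syzygies}

In $B$, the element $y^p=-y_1^q$ satisfies two linear differential equations, one from each of its two expressions. Let $\mathcal M$ be the differential $K\{y\}$-module generated by an element $\ep$ subject to these equations:
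\begin{equation}\label{eq-syz}
y\ep'=p\,y_1\ep,\qquad y_1\ep'=q\,y_2\ep.
\end{equation}
That is, $\mathcal M$ is the free module on $\ep,\ep',\ep'',\ldots$ modulo (\ref{eq-syz}) and all the derivatives of (\ref{eq-syz}). It is graded by the degree in the $y_j$, with each $\ep^{(j)}$ of degree zero. There is a homomorphism of differential modules $\pi:\mathcal M\to B$ with $\pi(\ep)=y^p$.

We first derive some relations in $\mathcal M$. Put
\[
H=q\,yy_2-p\,y_1^2,\qquad T=\big(p\,y_1y_3-(2p-q)y_2^2\big)\ep.
\]
From (\ref{eq-syz}) we get $H\ep=H\ep'=0$, and hence $H'\ep=0$. Since $H'=q\,yy_3-(2p-q)y_1y_2$, equation (\ref{eq-syz}) also gives $H'\ep'=qT$. So $y_1T=y_2H'\ep=0$. Differentiating $H'\ep=0$, we get $H''\ep+qT=0$. Written out, with $c=pq+2q-2p>0$, these relations are
\begin{align}
q\,yy_2\ep&=p\,y_1^2\ep,\label{eq-r1}\\
q\,yy_3\ep&=(2p-q)\,y_1y_2\ep,\label{eq-r2}\\
p\,y_1^2y_3\ep&=(2p-q)\,y_1y_2^2\ep,\label{eq-r3}\\
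q\,yy_4\ep+c\,y_1y_3\ep&=(q+1)(2p-q)\,y_2^2\ep.\label{eq-r4}
\end{align}

Next define $E_1=\ep'$ and $E_{j+1}=y_1E_j'-(2j-1)y_2E_j$. Then $E_j$ is homogeneous of degree $j-1$, and by induction
\begin{equation}\label{eq-image}
\pi(E_j)=\frac{p!}{(p-j)!}\,y^{p-j}y_1^{2j-1}\qquad(1\leq j\leq p).
\end{equation}
The following lemma is the key step for the upper bound.

\begin{lemma}\label{lm-module}
Suppose $q\leq2p$ and $a\geq1$. In the quotient of $\mathcal M$ by the differential submodule generated by $y^a\ep$, we have $y_1E_k=0$ for $k\geq a+1$, and $E_k=0$ for $k\geq a+2$.
\end{lemma}

\begin{proof}
We compute in the quotient. By (\ref{eq-syz}) and (\ref{eq-r1}), for $0\leq i<a$,
\[
(y^{a-i}y_1^i\ep)'=\Big(a-i+p+\frac{ip}q\Big)\,y^{a-i-1}y_1^{i+1}\ep.
\]
The coefficients are positive, so $y_1^a\ep=0$. By (\ref{eq-syz}) and (\ref{eq-r3}), for $0\leq i\leq a-2$,
\[
(y_1^{a-i}y_2^i\ep)'=\Big(a-i+q+\frac{i(2p-q)}p\Big)\,y_1^{a-i-1}y_2^{i+1}\ep.
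\]
These coefficients are also positive. Hence
\begin{equation}\label{eq-van}
y_1y_2^{a-1}\ep=0.
\end{equation}

Let $V_j$ be the $\Q$-span of $y_2^j\ep$ and, when $j\geq2$, of $y_1y_2^{j-2}y_3\ep$. We claim that
\begin{equation}\label{eq-V}
V_j=0\quad(j>a),\qquad y_3V_j=0\quad(j\geq a).
\end{equation}
If $a=1$, the derivative of (\ref{eq-van}) gives $y_2\ep=0$, and the claim is clear. Let $a\geq2$, and put $Z=y_2^a\ep$ and $Z_1=y_1y_2^{a-2}y_3\ep$. The derivative of (\ref{eq-van}) is
\[
(q+1)Z+(a-1)Z_1=0.
\]
By (\ref{eq-van}), $y_2Z_1=0$. So $y_2Z=0$, and $V_j=0$ for $j>a$. Now multiply (\ref{eq-r4}) by $y_2^{a-2}y_3$. The first term vanishes by (\ref{eq-r2}) and (\ref{eq-van}). What remains is
\[
\big(c+(a-1)(2p-q)\big)\,y_3Z_1=0.
\]
Thus $y_3Z_1=y_3Z=0$, and (\ref{eq-V}) is proved.

Next, if $v\in V_j$, then both $y_2v$ and $y_1v'$ lie in $V_{j+1}$. The first statement is obvious. For the second, note that $V_j$ is also spanned by $y_2^j\ep$ and, when $j\geq2$, by $y_2^{j-2}T$. We have
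\[
y_1(y_2^j\ep)'=j\,y_1y_2^{j-1}y_3\ep+q\,y_2^{j+1}\ep,\qquad y_1(y_2^{j-2}T)'=-y_2^{j-1}T,
\]
where the last equality comes from differentiating $y_1y_2^{j-2}T=0$.

Put $Q_0=\ep$ and $Q_j=y_1E_j$ for $j\geq1$. Then $E_1=Q_0'$ and $Q_1=y_1Q_0'$, and for $j\geq1$,
\[
E_{j+1}=Q_j'-2j\,y_2E_j,\qquad Q_{j+1}=y_1Q_j'-2j\,y_2Q_j.
\]
So $Q_j\in V_j$ for all $j$, and (\ref{eq-V}) gives the first assertion. Moreover, $E_k$ is a $\Q$-linear combination of the elements
\[
y_2^lQ_j'=(y_2^lQ_j)'-l\,y_3\,y_2^{l-1}Q_j\qquad(l+j=k-1).
\]
The first term on the right is the derivative of an element of $V_{k-1}$, and the second lies in $y_3V_{k-2}$. For $k\geq a+2$, both vanish by (\ref{eq-V}).
\end{proof}

\subsection{The exact value}

We need one more lemma, which is a version of Levi's lemma \cite{levi}. A short proof is included.

\begin{lemma}\label{lm-levi}
Let $\Lambda=\sum_{j=0}^lb_j\partial^j$ with all $b_j\in\fm$. Then $\Lambda$ acts nilpotently on $B_\fm$.
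\end{lemma}

\begin{proof}
We first check that $\fm$ is a component of $[F]$, which is a case of the low power theorem. Otherwise some component $P$ is properly contained in $\fm$, and then $y\notin P$. Put $s=q-p$, and let $w=y_1/y$ in the fraction field of $K\{y\}/P$. Since $y^{p-1}H=q\,y_2F-y_1F'$, we have $H\in P$, that is, $w'=-(s/q)w^2$. So $y_j=\gamma_jyw^j$, where $\gamma_j=\prod_{0\leq i<j}(1-is/q)$. Note that $\gamma_j\neq0$ for $j\leq\lceil q/s\rceil$. Choose $j_1,\ldots,j_s$ in this range with sum $q$, and let $\gamma=\gamma_{j_1}\cdots\gamma_{j_s}$. Then
\[
y_{j_1}\cdots y_{j_s}=\gamma\,y_1^q/y^p=-\gamma\neq0
\]
modulo $P$, which contradicts $P\subset\fm$. Hence every element of $\fm$ is nilpotent in $B_\fm$.

Each coefficient of $\Lambda^\nu$ is a sum of products of $\nu$ factors $b_j^{(i)}$, in which the orders $i$ add up to at most $l\nu$. At least half of the factors have $i\leq2l$. The finitely many $b_j^{(i)}$ with $i\leq2l$ generate a nilpotent ideal of $B_\fm$. So $\Lambda^\nu=0$ for large $\nu$.
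\end{proof}

The three lemmas together give the main result of this section.

\begin{theorem}\label{th-ritt4}
For all integers $q>p\geq1$,
\[
r(p,q)=\max\big\{p,\ 2p-\lceil q/2\rceil\big\}.
\]
\end{theorem}

\begin{proof}
Put $k=\min\{p,\lceil q/2\rceil\}$ and $a=p-k$, so that the asserted value is $r=p+a$. By Lemma~\ref{lm-lower}, it remains to show that $y^r=0$ in $B_\fm$.

Let $X=y_1^{q-2k+1}E_k\in\mathcal M$, which is homogeneous of degree $q-k>a$. We claim that $X$ lies in the differential submodule generated by $y^a\ep$. This is trivial if $a=0$. If $a\geq1$, then $k=\lceil q/2\rceil$ and $q<2p$. For $q$ even, $X=y_1E_k$ with $k=q-k\geq a+1$. For $q$ odd, $X=E_k$ with $k=q-k+1\geq a+2$. In both cases the claim follows from Lemma~\ref{lm-module}.

Taking homogeneous parts, we can write $X=\sum_jb_j(y^a\ep)^{(j)}$ with each $b_j$ homogeneous of degree $q-p>0$. In particular, $b_j\in\fm$. Apply $\pi$ and use (\ref{eq-image}). In $B$ we obtain
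\[
\sum_jb_j(y^r)^{(j)}=\frac{p!}{a!}\,y^ay_1^q=-\frac{p!}{a!}\,y^r.
\]
So $y^r=\Lambda(y^r)$ for an operator $\Lambda$ with coefficients in $\fm$. By Lemma~\ref{lm-levi}, $y^r=0$ in $B_\fm$.
\end{proof}

\begin{example}
We have $r(p,q)=p$ exactly when $q\geq2p-1$. At the other extreme, $r(p,p+1)=\lfloor(3p-1)/2\rfloor$. The first case with $r(p,q)>p$ is $F=y^3+y_1^4$, where $r=4$. Here $y_1E_2=4(y_1y_3+2y_2^2)\ep$, and the identity in the proof amounts to
\[
-6y^4\equiv4(y_1y_3+2y_2^2)\,y^3\pmod{[F]}.
\]
\end{example}

\section{Conclusion}

In this paper, we first showed that a differential polynomial without multiple zeros has finite exponent, for any number of unknowns and derivations. We then proved that a finitely generated ordinary differential ideal of dimension zero has finite exponent exactly when it has no degenerate zero. For one polynomial of order $h\geq1$, the possible exponents are $1,\ldots,h+1$ and $\infty$, which for $h=1$ are Kolchin's three values. Finally, we determined the integer in Ritt's Question 4.

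Several problems remain open.

For partial differential polynomials and for ideals of positive dimension, we have only a sufficient condition for finiteness, and only for one generator. By Remark~\ref{rm-converse}, a criterion in that generality must take the type of the singularity into account.

For overdetermined systems, the proof of Theorem~\ref{th-finite} uses Noetherian induction and gives no explicit bound. It would be useful to bound a finite exponent by the number, orders and degrees of the generators.

Theorem~\ref{th-ritt4} concerns a binomial. One may ask for the best power of $y$ in the low power theorem for $y^p+C$, where $C$ is an arbitrary differential polynomial of given order whose terms have degree greater than $p$.

\end{document}
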